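\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,amsfonts,mathrsfs,cite}

\title[Exact propagation of phase space singularities]{Exact propagation of exponential phase space singularities for Schr\"odinger equations with quadratic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\ro}{\mathbf R}
\newcommand{\co}{\mathbf C}
\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
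\newcommand{\im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fy}{\varphi}
\newcommand{\cS}{\mathscr S}
\newcommand{\cK}{\mathscr K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Sh}{\mathcal S_{1/2}}
\newcommand{\J}{\mathcal J}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We determine the Gelfand--Shilov wave front set of the solution to a Schr\"odinger equation whose Hamiltonian has a quadratic Weyl symbol with non-negative real part. This set was known to be contained in the image, under a Hamilton flow, of the initial singularities that lie in the singular space. We replace the inclusion by an identity. The singularities that survive are those that can be detected in a parabolic neighborhood of the singular space, and all others disappear instantly. The identity holds for all Gelfand--Shilov indices, for the Gabor wave front set, and for time-dependent Hamiltonians. We also describe all wave front sets that solutions can have. Apart from two trivial cases, the known inclusion is an equality for all data only for the index $s=1/2$. This answers a question of White.
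\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the phase space singularities of solutions to the Cauchy problem
\begin{equation}\label{cauchy}
\left\{
\begin{array}{rl}
\partial_t u(t,x) + q^w(x,D) u(t,x) & = 0, \qquad t \geqslant 0, \quad x \in \rr d, \\
u(0,\cdot) & = u_0.
\end{array}
\right.
\end{equation}
Here $q^w(x,D)$ is the Weyl quantization of $q(z)=\la z,Qz\ra$, $z \in T^*\rr d$, and $Q \in \cc{2d\times 2d}$ is symmetric with $\re Q \geqslant 0$. Besides unitary Schr\"odinger evolutions, the class contains the heat equation, the Kolmogorov equation and the Kramers--Fokker--Planck equation with quadratic potential. Our aim is to decide exactly which singularities of $u_0$ are present at positive times.

Singularities are measured with the short-time Fourier transform $V_\fy u$, where $\fy$ is a Gaussian. Let $s>1/2$ and let $u$ belong to the dual $\Sigma_s'(\rr d)$ of the projective Gelfand--Shilov space $\Sigma_s(\rr d)$. A point $z_0 \in T^*\rr d\setminus 0$ lies outside the $s$-Gelfand--Shilov wave front set $WF^s(u)$ if it has a conic neighborhood where
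\begin{equation*}
|V_\fy u(z)| \leqslant C_A e^{-A|z|^{1/s}} \quad \text{for every } A>0.
\end{equation*}
If the estimate is required only for some $A>0$, one obtains the inductive version of the wave front set \cite{Hormander1,CS}, which makes sense also for $s=1/2$. Superpolynomial decay gives the Gabor wave front set \cite{Hormander1}.

The propagation is governed by the Hamilton map $F$ and by the singular space $S$ of Hitrik and Pravda-Starov \cite{HP}. They are defined by
\begin{equation}\label{singspace}
F=\J Q, \quad
\J=\begin{pmatrix} 0 & I \\ -I & 0 \end{pmatrix}, \quad
S=\Big(\bigcap_{j=0}^{2d-1}\Ker\big[\re F(\im F)^j\big]\Big)\cap T^*\rr d.
\end{equation}
The space $S$ is invariant under the flow $e^{2t\im F}$. The main result of Carypis and Wahlberg \cite[Corollary~9.2]{CW} states that for $s>1/2$ and $u_0\in\Sigma_s'(\rr d)$
\begin{equation}\label{oldinclusion}
WF^s(e^{-tq^w(x,D)}u_0) \subseteq e^{2t\im F}\big(WF^s(u_0)\cap S\big), \quad t>0.
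\end{equation}

For the Gabor wave front set this inclusion is due to Pravda-Starov, Rodino and Wahlberg \cite{PRW}. There are versions for a fixed polynomial order \cite{Wahlberg} and for time-dependent Hamiltonians \cite{PS}, and the smoothing transversal to $S$ is quantified in \cite{AB}. In \cite{PRW} the heat equation with the Airy function as datum is used to show that the Gabor inclusion may be strict. That solution decays only exponentially, so the example gives no strictness for $s<1$.

At the endpoint $s=1/2$, White \cite[Theorem~1.1]{White} proved that \eqref{oldinclusion} is an equality for tempered $u_0$. He asked for which $s\geqslant 1/2$ equality holds for all tempered data and all $t>0$ \cite[Remark~1.2]{White}.

Our main result computes the left hand side of \eqref{oldinclusion}. We introduce a wave front set $WF^s_S(u)\subseteq WF^s(u)\cap S$ relative to the subspace $S$. A point lies outside $WF_S^s(u)$ if it has a conic neighborhood where
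\begin{equation*}
|V_\fy u(z)| \leqslant C_A e^{\dist(z,S)^2-A|z|^{1/s}} \quad \text{for every } A>0.
\end{equation*}
For points of $S$ and the standard Gaussian window, this turns out to be the same as testing the decay of $V_\fy u$ only in the part of a cone where $\dist(z,S)^2\leqslant |z|^{1/s}$. We prove in Theorem \ref{thm:main} that for $s>1/2$ and $u_0\in\Sigma_s'(\rr d)$
\begin{equation}\label{newidentity}
WF^s(e^{-tq^w(x,D)}u_0) = e^{2t\im F}\, WF^s_S(u_0), \quad t>0.
\end{equation}
The set $WF_S^s(u_0)$ does not depend on $t$, and it depends on $q$ only through $S$. Thus a singularity either disappears at once or lives forever, and two Hamiltonians with the same singular space regularize the same data.

We obtain \eqref{newidentity} for a general class of weights in place of $|z|^{1/s}$. It includes the inductive wave front sets for all $s\geqslant 1/2$ and the Gabor wave front set. For $s=1/2$ we have $WF_S^{1/2}(u)=WF^{1/2}(u)\cap S$, so White's theorem is recovered and extended from tempered distributions to $\Sh'(\rr d)$. Theorem \ref{thm:time} gives the identity for time-dependent Hamiltonians.

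Two further results show that the description is complete. Let $\re q\neq 0$ and $s>1/2$. First, $WF^s(u_0)$ and $WF^s_S(u_0)$ can be any closed cones $W$ and $W'\subseteq W\cap S$, already for $u_0\in L^2(\rr d)$ (Theorem \ref{thm:prescribed}). So no formula in terms of $WF^s(u_0)$ alone exists when $S\neq\{0\}$, and White's question has the following answer (Corollary \ref{cor:white}): equality holds in \eqref{oldinclusion} for all data if and only if
\begin{equation*}
s=1/2, \quad \text{or} \quad S=\{0\}, \quad \text{or} \quad \re q=0.
\end{equation*}
Second, the inclusion \eqref{oldinclusion} extends to all $u_0$ in the larger space $\Sh'(\rr d)$, but the hypothesis $u_0\in\Sigma_s'(\rr d)$ is sharp for \eqref{newidentity}. For slightly rougher data, singularities can vanish at arbitrarily prescribed times (Theorem \ref{thm:rough}).

The proofs do not use the wave front set of the Schwartz kernel, as \cite{CW,PRW} do. They start from the known fact that the propagator maps a Gaussian wave packet to a packet with complex center, which is a multiple of a packet with real center \cite{GS,LST}. We show that the multiple is a Gaussian in the directions transversal to $S$. This gives a pointwise identity between the short-time Fourier transforms of the solution and of the datum, with different windows. It then remains to show that $WF_S^s(u)$ depends neither on the window nor on the width of the Gaussian factor.

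The material is arranged in the following way. Section \ref{sec:prelim} collects notation and background. In Section \ref{sec:wf} we define the relative wave front set and characterize it in several ways. Section \ref{sec:solution} recalls H\"ormander's class of operators that contains the propagators, and Section \ref{sec:linear} proves exact propagation for this class. Section \ref{sec:sums} computes the wave front set of lacunary sums of wave packets. The results on \eqref{cauchy} are deduced in Section \ref{sec:prop}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The bracket $\la\cdot,\cdot\ra$ is the bilinear scalar product. We write $(\cdot,\cdot)$ for the $L^2$ inner product, conjugate linear in the second argument, and for its extension to distributions. We put $D=-i\partial$ and identify $T^*\rr d$ with $\rr{2d}$. A cone is a subset of $\rr{2d}\setminus 0$ invariant under positive dilations, and it is open or closed relative to $\rr{2d}\setminus 0$. By $f\lesssim g$ we mean $f\leqslant Cg$, where $C$ may depend on parameters but not on the variables, and $f\asymp g$ means $f\lesssim g\lesssim f$.

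The distance from $z$ to a linear subspace $E\subseteq\rr{2d}$ is denoted $\dd_E(z)$. A non-negative quadratic form $g$ on $\rr{2d}$ with zero set $E$ satisfies $g\asymp\dd_E^2$.

On $\cc{2d}$ we use the symplectic form $\sigma$ and the Hermitian form $h$ given by
\begin{equation*}
\sigma(X,Y)=\la\J X,Y\ra, \qquad h(X)=i\sigma(\overline X,X)=2\im\la\overline x,\xi\ra, \quad X=(x,\xi).
\end{equation*}
Note that $h$ vanishes on $\rr{2d}$. The phase space translations are defined by $\Pi(z)f(y)=e^{i\la y-x/2,\xi\ra}f(y-x)$ for $z=(x,\xi)$. They satisfy
\begin{equation}\label{weyl}
\Pi(z)\Pi(w)=e^{i\sigma(z,w)/2}\,\Pi(z+w).
\end{equation}
On entire functions $f$, the definition and \eqref{weyl} remain valid for $z,w\in\cc{2d}$.

A \emph{Gaussian} is a function $\fy(y)=c\,e^{i\la Zy,y\ra/2}$, where $c\neq0$, $Z\in\cc{d\times d}$ is symmetric and $\im Z$ is positive definite. The standard Gaussian is $\fy_0(y)=e^{-|y|^2/2}$.

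\subsection{Gelfand--Shilov spaces and the short-time Fourier transform}

Consider the estimates
\begin{equation*}
|x^\alpha\partial^\beta f(x)|\lesssim\kappa^{|\alpha+\beta|}(\alpha!\beta!)^s, \quad x\in\rr d, \quad \alpha,\beta\in\mathbf N^d.
\end{equation*}
The inductive space $\mathcal S_s=\mathcal S_s(\rr d)$ consists of the functions that satisfy them for some $\kappa>0$. The projective space $\Sigma_s=\Sigma_s(\rr d)$ consists of those that satisfy them for all $\kappa>0$. These spaces are nonzero exactly when $s\geqslant1/2$ and $s>1/2$, respectively. The smallest of them is $\Sh$. It contains the Gaussians, and $\Sh'$ contains the other duals as well as the space $\cS'$ of tempered distributions.

The short-time Fourier transform of $u\in\Sh'$ with window $\psi\in\Sh$ is $V_\psi u(z)=(u,\Pi(z)\psi)$, $z\in\rr{2d}$. We say that a function $f$ on $\rr{2d}$ has \emph{sub-Gaussian growth} if $|f(z)|\lesssim e^{\ep|z|^2}$ for every $\ep>0$. We use the following standard facts \cite{GZ,Toft1,Toft2}.

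\begin{enumerate}
\item The space $\Sh$ is the inductive limit, as $c\to0^+$, of the Banach spaces
\begin{equation*}
B_c=\{f\in L^2(\rr d):\ \|f\|_c=\sup_z e^{c|z|^2}|V_{\fy_0}f(z)|<\infty\}.
\end{equation*}

\item If $u\in\Sh'$ and $\psi\in\Sh$, then $V_\psi u$ is continuous and has sub-Gaussian growth.

\item If $\fy$ is a Gaussian and $\psi\in\Sh$, then there are $C,c>0$ such that
\begin{equation}\label{window}
|V_\psi u|\leqslant C\,|V_\fy u|*e^{-c|\cdot|^2}, \quad u\in\Sh'.
\end{equation}
In particular, for each $c>0$ there is $c'>0$ such that
\begin{equation}\label{windowtest}
|V_\psi f(z)|\lesssim\|f\|_c\,e^{-c'|z|^2}, \quad f\in B_c, \quad z\in\rr{2d}.
\end{equation}

\item If $u\in\Sh'$, then $e^{|w|^2/4}V_{\fy_0}u(w)$, where $w=(x,\xi)$, is an entire function of $x-i\xi$ (the Bargmann transform). Multiplication by $i$ in this variable corresponds to the map $w\mapsto\J w$.
\end{enumerate}

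\subsection{Weights}

The next definition lets us treat all wave front sets at once.

\begin{defn}\label{def:weight}
A \emph{weight} is an unbounded non-decreasing function $\omega:[0,\infty)\to[1,\infty)$ such that for some $K\geqslant1$
\begin{equation*}
\omega(2r)\leqslant K\omega(r), \qquad \omega(r)\leqslant K(1+r^2), \qquad r\geqslant 0.
\end{equation*}
Each weight is given a \emph{type}, projective or inductive. The projective type is allowed only if $\omega(r)=o(r^2)$ as $r\to\infty$. We write $\omega(z)=\omega(|z|)$.

A function $f$ \emph{decays} on $\Omega\subseteq\rr{2d}$ if $|f|\lesssim e^{-A\omega}$ on $\Omega$ for every $A>0$ (projective type), or for some $A>0$ (inductive type). It is \emph{moderate} if $|f|\lesssim e^{M\omega}$ on $\rr{2d}$ for some $M>0$ (projective type), or for every $M>0$ (inductive type).
\end{defn}

From now on $\omega$ denotes a weight of either type. We have $\omega(z+w)\leqslant K(\omega(z)+\omega(w))$, and $\omega(z)\asymp\omega(w)$ when $|z|\asymp|w|$. The following rules hold for both types. Decay and moderateness are preserved under sums, positive powers of the modulus and invertible linear changes of variables. The product of a moderate function and a function that decays on $\Omega$ decays on $\Omega$. The function $e^{-c|z|^2}$ decays on $\rr{2d}$ for every $c>0$. Moderate functions have sub-Gaussian growth.

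Let $\cG_\omega$ be the space of $u\in\Sh'$ such that $V_{\fy_0}u$ decays on $\rr{2d}$, and let $\cG_\omega'$ be the space of $u\in\Sh'$ such that $V_{\fy_0}u$ is moderate. Then $L^2(\rr d)\subseteq\cG_\omega'$. By \cite{GZ,Toft1,Toft2}, the following \emph{standard weights} give the classical spaces.
\begin{equation*}
\begin{array}{l|l|c|c}
\omega(r) & \text{type} & \cG_\omega & \cG_\omega' \\ \hline
\log(e+r) & \text{projective} & \cS & \cS' \\
1+r^{1/s},\ s>1/2 & \text{projective} & \Sigma_s & \Sigma_s' \\
1+r^{1/s},\ s\geqslant1/2 & \text{inductive} & \mathcal S_s & \mathcal S_s'
\end{array}
\end{equation*}

\section{Definition and properties of the relative wave front set}\label{sec:wf}

For a function $f$ on $\rr{2d}$, let $\cC(f)$ be the closed cone of all $z_0\neq0$ such that $f$ decays on no open cone containing $z_0$. Our first lemma is a variant of \cite[Lemma~4.2]{CW} that allows faster growth.

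\begin{lem}\label{lem:conv}
Let $f\geqslant0$ be measurable and of sub-Gaussian growth.
\begin{enumerate}
\item[(a)] If $f$ decays on an open cone $\Gamma\ni z_0$, then there is an open cone $\Gamma'\ni z_0$, depending only on $\Gamma$ and $z_0$, on which $f*e^{-c|\cdot|^2}$ decays for every $c>0$.
\item[(b)] If $f$ is moderate, then so is $f*e^{-c|\cdot|^2}$ for every $c>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an open cone $\Gamma'\ni z_0$ and $0<\ep<1/2$ such that
\begin{equation}\label{smallcone}
z\in\Gamma',\ |w|\leqslant\ep|z| \quad\Longrightarrow\quad z+w\in\Gamma, \quad K^{-1}\omega(z)\leqslant\omega(z+w)\leqslant K\omega(z).
\end{equation}
The part of $\int f(z-w)e^{-c|w|^2}dw$ where $|w|\leqslant\ep|z|$ then decays on $\Gamma'$. If $|w|>\ep|z|$, then $|z-w|\leqslant(1+1/\ep)|w|$ and hence $f(z-w)\lesssim e^{c|w|^2/3}$. The rest of the integral is therefore $\lesssim e^{-c\ep^2|z|^2/3}$. This proves (a).

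For (b) we use $e^{M\omega(z-w)}\leqslant e^{MK\omega(z)}e^{MK\omega(w)}$. The function $e^{MK\omega(w)-c|w|^2}$ is integrable for every $M$ in the projective case, and for all small $M$ in the inductive case.
\end{proof}

\begin{defn}\label{def:wf}
The wave front set of $u\in\Sh'$ is $WF^\omega(u)=\cC(V_{\fy_0}u)$. If $u\in\cG_\omega'$ and $E\subseteq\rr{2d}$ is a linear subspace, then the \emph{wave front set of $u$ relative to $E$} is
\begin{equation*}
WF_E^\omega(u)=\cC\big(e^{-\dd_E^2}\,V_{\fy_0}u\big).
\end{equation*}
\end{defn}

By \eqref{window} and Lemma \ref{lem:conv}, any Gaussian may replace $\fy_0$ in the definitions of $\cG_\omega'$ and $WF^\omega(u)$. The three kinds of standard weights give the Gabor wave front set, the set $WF^s$ of \cite{CW}, and the inductive wave front set used in \cite{White}. By compactness of the unit sphere, $WF^\omega(u)=\emptyset$ if and only if $u\in\cG_\omega$. For $E=\rr{2d}$ we have $WF_E^\omega(u)=WF^\omega(u)$.

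The following invariance is the reason why time does not appear in the set $WF_S^s(u_0)$ in \eqref{newidentity}. This is where the hypothesis $u\in\cG_\omega'$ is needed.

\begin{prop}\label{prop:invariance}
Let $u\in\cG_\omega'$, let $\psi$ be a Gaussian, and let $g$ be a non-negative quadratic form on $\rr{2d}$ with zero set $E$. Then
\begin{equation}\label{invariance}
WF_E^\omega(u)=\cC(e^{-g}\,V_\psi u)\subseteq WF^\omega(u)\cap E.
\end{equation}
If $\omega(r)\asymp1+r^2$, then the inclusion is an equality.
\end{prop}

\begin{proof}
Let $f\geqslant0$ be moderate, $0<a<b$ and $\nu=a/b$. Then
\begin{equation}\label{interpolation}
e^{-b\dd_E^2}f\leqslant e^{-a\dd_E^2}f=\big(e^{-b\dd_E^2}f\big)^\nu f^{1-\nu}.
\end{equation}
Hence the functions $e^{-a\dd_E^2}f$, $a>0$, all decay on the same sets. Since $g\asymp\dd_E^2$, these are also the sets on which $e^{-g}f$ decays.

Let $\fy$ be a Gaussian. From \eqref{window} and $\dd_E(z-w)^2\leqslant2\dd_E(z)^2+2|w|^2$ we get
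\begin{equation}\label{weightedwindow}
e^{-c\dd_E^2/2}|V_\psi u|\lesssim\big(e^{-c\dd_E^2/4}|V_\fy u|\big)*e^{-c|\cdot|^2/2}.
\end{equation}
Lemma \ref{lem:conv} and the first paragraph give $\cC(e^{-g}V_\psi u)\subseteq\cC(e^{-g}V_\fy u)$. By symmetry the two sets are equal, and $\fy=\fy_0$ gives the equality in \eqref{invariance}.

Clearly $WF_E^\omega(u)\subseteq WF^\omega(u)$. If $z_0\notin E$, then $\dd_E(z)\asymp|z|$ on an open cone containing $z_0$, so $z_0\notin WF^\omega_E(u)$.

Finally let $\omega(r)\asymp1+r^2$, so that the type is inductive, and let $0\neq z_0\in E\setminus WF_E^\omega(u)$. For some $A>0$ we have $|V_{\fy_0}u(z)|\lesssim e^{\dd_E(z)^2-A|z|^2}$ on an open cone containing $z_0$. The open cone where $\dd_E(z)^2<A|z|^2/2$ also contains $z_0$. Hence $z_0\notin WF^\omega(u)$.
\end{proof}

The next result describes the relative wave front set without the Gaussian factor. One may test decay on $E$ with all windows in $\Sh$, or near $E$ with a single window.

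\begin{prop}\label{prop:char}
Let $u\in\cG_\omega'$ and $z_0\in E\setminus0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $z_0\notin WF_E^\omega(u)$.
\item[(ii)] There is an open cone $\Gamma\ni z_0$ such that $V_\psi u$ decays on $\Gamma\cap E$ for every $\psi\in\Sh$.
\item[(iii)] There are an open cone $\Gamma\ni z_0$ and $\delta>0$ such that $V_{\fy_0}u$ decays on $\{z\in\Gamma:\ \dd_E(z)^2\leqslant\delta\omega(z)\}$.
\end{enumerate}
In the projective case any fixed $\delta>0$ may be used in {\rm(iii)}. If $E+\J E=\rr{2d}$, then these conditions are also equivalent to the following one.
\begin{enumerate}
\item[(iv)] There is an open cone $\Gamma\ni z_0$ such that $V_{\fy_0}u$ decays on $\Gamma\cap E$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $f=|V_{\fy_0}u|$ and assume (i). The estimate \eqref{weightedwindow} holds for $\fy=\fy_0$ and any $\psi\in\Sh$, with $c$ depending on $\psi$. By \eqref{interpolation} and Lemma \ref{lem:conv}, its right hand side decays on an open cone around $z_0$ that is independent of $c$. Restriction to $E$ gives (ii), and hence (iv). Where $\dd_E^2\leqslant\delta\omega$ we have $f\leqslant e^{\delta\omega}e^{-\dd_E^2}f$. This gives (iii), for every $\delta$ in the projective case and for small $\delta$ in the inductive case.

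For the converse implications we use the following observation. If $\Gamma\ni z_0$ is an open cone, then every point in a sufficiently small open cone around $z_0$ has the form
\begin{equation}\label{decomposition}
z+w, \qquad z\in\Gamma\cap E, \quad w\perp E, \quad |w|\leqslant|z|.
\end{equation}
For such points $\dd_E(z+w)=|w|$ and $\omega(z+w)\asymp\omega(z)$.

Assume (ii). For each $z$ the conjugate linear functional $\psi\mapsto V_\psi u(z)$ is continuous on the Banach space $B_{1/8}$. In the projective case the uniform boundedness principle gives, for every $A>0$,
\begin{equation}\label{uniform}
|V_\psi u(z)|\lesssim\|\psi\|_{1/8}\,e^{-A\omega(z)}, \quad z\in\Gamma\cap E, \quad \psi\in B_{1/8}.
\end{equation}
In the inductive case $B_{1/8}$ is the union over $n\geqslant 1$ of the closed absolutely convex sets $\{\psi:\ |V_\psi u|\leqslant ne^{-\omega/n}\text{ on }\Gamma\cap E\}$. Baire's theorem then gives \eqref{uniform} for some $A>0$. Since $|V_{\fy_0}\fy_0(z)|=\pi^{d/2}e^{-|z|^2/4}$, we have $\|\Pi(w)\fy_0\|_{1/8}\lesssim e^{|w|^2/4}$. Taking $\psi=\Pi(w)\fy_0$ in \eqref{uniform} yields $f(z+w)\lesssim e^{|w|^2/4-A\omega(z)}$. By \eqref{decomposition} this implies (i).

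Now assume (iii) or (iv). Choose $\Gamma'$ and $\ep$ as in \eqref{smallcone}, and put
\begin{equation*}
f_R(z)=\sup\{f(z+w):\ |w|^2\leqslant R\omega(z)\}, \quad R>0.
\end{equation*}
Then $e^{-|w|^2}f(z+w)\leqslant f_R(z)+e^{-R\omega(z)}f(z+w)$. We apply \eqref{decomposition} to $\Gamma'$ and recall that $f$ is moderate. It follows that (i) holds if $f_R$ decays on $\Gamma'\cap E$, for every $R$ in the projective case and for some $R$ in the inductive case. Only large $z$ matter here, since $f_R$ is locally bounded. We shall use the entire functions
\begin{equation*}
H_z(w)=e^{|w|^2/4}V_{\fy_0}(\Pi(-z)u)(w), \qquad |H_z(w)|=e^{|w|^2/4}f(z+w).
\end{equation*}

Suppose (iii) holds. Take $0<R_0\leqslant\delta/K$ so small that $R_0\omega(z)\leqslant\ep^2|z|^2$ for $|z|\geqslant1$. By \eqref{smallcone}, $f_{R_0}$ decays on $\Gamma'\cap E$. This settles the inductive case. In the projective case let $R>R_0$, and let $m_R(z)$ be the maximum of $|H_z(w)|$ for $|w|^2\leqslant R\omega(z)$. Then $f_R\leqslant m_R\leqslant e^{R\omega/4}f_R$. Thus $m_{R_0}$ decays on $\Gamma'\cap E$, and $m_{4R}$ is moderate because $\omega(r)=o(r^2)$. Hadamard's three circles theorem, applied on the complex lines through the origin, gives
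\begin{equation*}
m_R\leqslant m_{R_0}^{\nu}\,m_{4R}^{1-\nu}, \qquad \nu=\frac{\log4}{\log(4R/R_0)}.
\end{equation*}
Hence $f_R$ decays on $\Gamma'\cap E$.

Suppose finally that (iv) holds and $E+\J E=\rr{2d}$. Every $w$ can be written $w=a+\J b$ with $a,b\in E$ and $(|a|+2|b|)^2\leqslant C_0|w|^2$, for a constant $C_0$. Let $z\in\Gamma'\cap E$ and $|w|^2\leqslant R\omega(z)$. For large $z$ we have $C_0R\omega(z)\leqslant\ep^2|z|^2$, provided that $R$ is small in the inductive case. Consider the holomorphic function
\begin{equation*}
k(\alpha+i\beta)=H_z(a+\alpha b+\beta\J b), \qquad \alpha^2+\beta^2\leqslant4, \quad \beta\geqslant0.
\end{equation*}
Let $A$ and $M$ be such that $f\lesssim e^{-A\omega}$ on $\Gamma\cap E$ and $f\lesssim e^{M\omega}$ on $\rr{2d}$. By \eqref{smallcone} we have $|k|\lesssim e^{(C_0R-A/K)\omega(z)}$ on the diameter of the half disc, and $|k|\lesssim e^{(C_0R+MK)\omega(z)}$ on the arc. If $\nu>0$ is the harmonic measure of the diameter at the point $i$, the two constants theorem gives
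\begin{equation*}
f(z+w)\leqslant|k(i)|\lesssim e^{(C_0R+MK-\nu A/K)\omega(z)}.
\end{equation*}
In the projective case $A$ is arbitrary. In the inductive case $R$ and $M$ can be taken arbitrarily small. In both cases $f_R$ decays as required.
\end{proof}

\section{Schr\"odinger equations and solution operators}\label{sec:solution}

A matrix $T\in\Sp(d,\co)$ is called \emph{positive} if $h(TX)\geqslant h(X)$ for all $X\in\cc{2d}$. Then $\overline T^{-1}$ is positive too, since $h(\overline X)=-h(X)$. For $X=(x,\xi)\in\cc{2d}$ define the operator
\begin{equation*}
\Lambda(X)f(y)=\la\xi,y\ra f(y)-\la x,D\ra f(y).
\end{equation*}

We need the following results of H\"ormander \cite[Section~5]{Hormander2}, in particular Proposition~5.8 and Theorem~5.12 there; see also \cite[Section~2]{PS}. To each positive $T$ corresponds a nonzero bounded operator $\cK_T$ on $L^2(\rr d)$, determined up to sign. It is continuous on $\cS$, its adjoint is $\cK_T^*=\pm\cK_{\overline T^{-1}}$, and
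\begin{equation}\label{egorov}
\cK_T\Lambda(X)f=\Lambda(TX)\cK_Tf, \quad X\in\cc{2d}, \quad f\in\cS.
\end{equation}
If $\re Q\geqslant0$ and $t\geqslant0$, then $e^{-2itF}$ is positive, and the contraction semigroup that solves \eqref{cauchy} is
\begin{equation*}
U_t:=e^{-tq^w(x,D)}=\cK_{e^{-2itF}}.
\end{equation*}

More generally, let $q_t(z)=\la z,Q_tz\ra$, where the symmetric matrix $Q_t$ is continuous in $t\geqslant0$ and $\re Q_t\geqslant0$. Put $F_t=\J Q_t$ and define $T_t$ and $\chi_t$ by
\begin{equation*}
\partial_tT_t=-2iF_tT_t, \qquad \partial_t\chi_t=2(\im F_t)\chi_t, \qquad T_0=\chi_0=I.
\end{equation*}
By \cite[Theorems~1.2 and~1.3]{PS}, the matrix $T_t$ is positive and the solution operator of $\partial_tu+q_t^w(x,D)u=0$ from time $0$ to time $t$ is $\cK_{T_t}$.

With a positive matrix $T$ we associate the real subspace
\begin{equation*}
S(T)=\{z\in\rr{2d}:\ Tz\in\rr{2d}\}.
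\end{equation*}
For the propagators this is the singular space. In the autonomous case the fact is known, cf. \cite[Section~6]{White}.

\begin{lem}\label{lem:singular}
For $t\geqslant0$ we have
\begin{equation}\label{St}
S(T_t)=S_t:=\{z\in\rr{2d}:\ (\re F_\tau)\chi_\tau z=0\ \text{for}\ 0<\tau<t\},
\end{equation}
and $T_t=\chi_t$ on $S_t$. In particular, for $t>0$ we have $S(e^{-2itF})=S$, and $e^{-2itF}=e^{2t\im F}$ on $S$.
\end{lem}

\begin{proof}
Let $z\in\rr{2d}$ and $X_\tau=T_\tau z$. Then
\begin{equation*}
\partial_\tau h(X_\tau)=2\re\big(i\sigma(\overline{X_\tau},-2iF_\tau X_\tau)\big)=4\la\overline{X_\tau},(\re Q_\tau)X_\tau\ra\geqslant0.
\end{equation*}
If $X_t$ is real, then $h(X_t)=h(X_0)=0$, and hence $(\re Q_\tau)X_\tau=0$ for $0<\tau<t$. The equation for $X_\tau$ becomes $\partial_\tau X_\tau=2(\im F_\tau)X_\tau$. Thus $X_\tau=\chi_\tau z$ on $[0,t]$ and $z\in S_t$. Conversely, if $z\in S_t$, then $\chi_\tau z$ solves the equation for $X_\tau$ on $[0,t]$, so $X_t=\chi_tz$ is real.

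If $F_\tau=F$ and $t>0$, then by analyticity $z\in S_t$ means that $\re F(\im F)^jz=0$ for all $j\geqslant0$. By the Cayley--Hamilton theorem this is equivalent to $z\in S$.
\end{proof}

The last description of $S$ also shows that $e^{2t\im F}S=S$ for all $t\in\ro$, and that $S=\rr{2d}$ if and only if $\re q=0$.

\section{Exact propagation for the operators $\cK_T$}\label{sec:linear}

We begin with the action of $\cK_T$ on Gaussian wave packets. Formulas of the type \eqref{packet} appear in \cite{GS,LST}, and the intertwining of complex translations is discussed in \cite{GRT}. We give a proof because we need the zero set of the form $g$.

\begin{prop}\label{prop:packet}
Let $T\in\Sp(d,\co)$ be positive and let $\fy$ be a Gaussian. Then $\psi=\cK_T\fy$ is a Gaussian, and
\begin{equation}\label{packet}
\cK_T\Pi(z)\fy=c(z)\,\Pi(Lz)\psi, \qquad |c(z)|=e^{-g(z)}, \qquad z\in\rr{2d}.
\end{equation}
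Here $L\in\GL(2d,\ro)$ equals $T$ on $S(T)$, and $g$ is a non-negative quadratic form with zero set $S(T)$.
\end{prop}

\begin{proof}
Let $Z$ be the matrix of $\fy$ and put $\lambda=\{(x,Zx):\ x\in\cc d\}$. Then $\Lambda(Y)\fy=0$ for $Y\in\lambda$. The space $\lambda$ is Lagrangian and $h$ is positive definite on it. Since $T$ is positive, $T\lambda$ has the same two properties. As $h(0,\xi)=0$ for all $\xi$, it follows that $T\lambda=\{(x,Z'x):\ x\in\cc d\}$, where $Z'$ is symmetric and $\im Z'$ is positive definite.

By \eqref{egorov} we have $D\psi(y)=Z'y\,\psi(y)$, so $\psi$ is a multiple of $e^{i\la Z'y,y\ra/2}$. If $\psi=0$, then by \eqref{egorov} the operator $\cK_T$ annihilates all products of $\fy$ with polynomials. These are dense in $L^2(\rr d)$, which contradicts $\cK_T\neq0$. Thus $\psi$ is a Gaussian.

For $X\in\cc{2d}$ the map $\zeta\mapsto\Pi(\zeta X)\fy$ is an entire function with values in $L^2(\rr d)$, whose $k$th derivative at zero is $(i\Lambda(X))^k\fy$. The same holds for $\psi$. Summing the Taylor series and using \eqref{egorov}, we obtain
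\begin{equation}\label{complexshift}
\cK_T\Pi(X)\fy=\Pi(TX)\psi, \quad X\in\cc{2d}, \qquad\quad \Pi(Y)\fy=\fy, \quad Y\in\lambda.
\end{equation}

Since $h$ vanishes on $\rr{2d}$, both $\lambda$ and $T\lambda$ meet $\rr{2d}$ only at zero. Hence $\cc{2d}=\rr{2d}\oplus T\lambda$ as real vector spaces. For $z\in\rr{2d}$ we can therefore write uniquely
\begin{equation*}
Tz=Lz+TY, \qquad Lz\in\rr{2d}, \quad Y\in\lambda,
\end{equation*}
where $Lz$ and $Y$ are real linear in $z$. If $Lz=0$, then $z=Y\in\lambda\cap\rr{2d}=\{0\}$, so $L$ is invertible. Moreover $Y=0$ if and only if $z\in S(T)$, and then $Lz=Tz$.

Put $X=z-Y$, so that $TX=Lz$. By \eqref{weyl} and \eqref{complexshift},
\begin{equation*}
\cK_T\Pi(z)\fy=\cK_T\Pi(z)\Pi(-Y)\fy=e^{-i\sigma(z,Y)/2}\,\cK_T\Pi(X)\fy=e^{-i\sigma(z,Y)/2}\,\Pi(Lz)\psi.
\end{equation*}
This is \eqref{packet} with the quadratic form $g(z)=-\frac12\im\sigma(z,Y)$. Expanding $h(z-Y)$ gives $h(X)=h(Y)+2\im\sigma(z,Y)$. Since $TX$ is real, $h(TX)=0$, and therefore
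\begin{equation*}
4g(z)=h(Y)+\big(h(TX)-h(X)\big)\geqslant h(Y)\geqslant0.
\end{equation*}
Thus $g(z)=0$ if and only if $Y=0$, that is, $z\in S(T)$.
\end{proof}

\begin{prop}\label{prop:stft}
Let $T\in\Sp(d,\co)$ be positive. Then $\cK_T$ is continuous on $\Sh$, and it extends to a weak$^*$ continuous operator on $\Sh'$ by
\begin{equation}\label{extension}
(\cK_Tu,f)=(u,\cK_T^*f), \quad u\in\Sh', \quad f\in\Sh.
\end{equation}
There exist a Gaussian $\psi$, a matrix $N\in\GL(2d,\ro)$ equal to $T$ on $S(T)$, and a non-negative quadratic form $\gamma$ with zero set $S(T)$, such that
\begin{equation}\label{stftidentity}
|V_{\fy_0}(\cK_Tu)(Nz)|=e^{-\gamma(z)}|V_\psi u(z)|, \quad z\in\rr{2d}, \quad u\in\Sh'.
\end{equation}
In particular $\cK_T$ maps $\cG_\omega'$ into itself.
\end{prop}

\begin{proof}
For real $z$ and $w$, the equations $\overline T^{-1}z=w$ and $z=Tw$ are equivalent. Hence $S(\overline T^{-1})=TS(T)$, and $\overline T^{-1}=T^{-1}$ on this space. Let $\psi$, $L$ and $g$ be given by Proposition \ref{prop:packet} applied to $\overline T^{-1}$ and $\fy_0$. Then $N=L^{-1}$ and $\gamma=g\circ N$ have the stated properties. For $u\in L^2(\rr d)$ we get
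\begin{equation*}
|V_{\fy_0}(\cK_Tu)(Nz)|=|(u,\cK_T^*\Pi(Nz)\fy_0)|=e^{-\gamma(z)}|(u,\Pi(z)\psi)|.
\end{equation*}
Together with \eqref{windowtest} this shows that $\cK_T$ maps each $B_c$ boundedly into some $B_{c'}$. So $\cK_T$ is continuous on $\Sh$, and the same holds for $\cK_T^*$. Thus \eqref{extension} makes sense, and the computation above is valid for all $u\in\Sh'$.
\end{proof}

The extensions of $\cK_T$ to $\cS'$ and $\Sigma_s'$ in \cite{Hormander2,CW} are defined by the same duality, so they are restrictions of ours. The semigroup law for $U_t$ also carries over to $\Sh'$ by duality.

We can now show that the relative wave front sets are transformed exactly.

\begin{thm}\label{thm:linear}
Let $T\in\Sp(d,\co)$ be positive.
\begin{enumerate}
\item[(a)] Let $u\in\cG_\omega'$, let $E\subseteq\rr{2d}$ be a subspace, and put $E'=\{z\in\rr{2d}:\ Tz\in E\}$. Then $WF_E^\omega(\cK_Tu)=T\,WF_{E'}^\omega(u)$. In particular
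\begin{equation*}
WF^\omega(\cK_Tu)=T\,WF_{S(T)}^\omega(u).
\end{equation*}
\item[(b)] For every $u\in\Sh'$ we have $WF^\omega(\cK_Tu)\subseteq T\big(WF^\omega(u)\cap S(T)\big)$.
\end{enumerate}
\end{thm}

\begin{proof}
We use the notation of Proposition \ref{prop:stft}. The quadratic form $g(z)=\gamma(z)+\dd_E(Nz)^2$ is non-negative, with zero set $\{z\in S(T):\ Nz\in E\}=E'$. By \eqref{stftidentity} and Proposition \ref{prop:invariance},
\begin{equation*}
WF_E^\omega(\cK_Tu)=N\,\cC(e^{-g}V_\psi u)=N\,WF_{E'}^\omega(u).
\end{equation*}
Since $WF_{E'}^\omega(u)\subseteq E'\subseteq S(T)$, we may replace $N$ by $T$. This proves (a).

For $u\in\Sh'$ we still have $WF^\omega(\cK_Tu)=N\,\cC(e^{-\gamma}V_\psi u)$. The cone $\cC(e^{-\gamma}V_\psi u)$ is contained in $WF^\omega(u)$ because $\gamma\geqslant0$. It is contained in $S(T)$ because $V_\psi u$ has sub-Gaussian growth, while $\gamma(z)\asymp|z|^2$ on an open cone around any point outside $S(T)$. This proves (b).
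\end{proof}

\section{The wave front set of lacunary sums of wave packets}\label{sec:sums}

Sums of well separated wave packets are a standard means of prescribing wave front sets, cf. \cite[Theorem~8.1.4]{Hormander0} and \cite{SW}. We need to follow such sums under the action of $\cK_T$.

Call a sequence $(z_n)_{n\geqslant1}$ in $\rr{2d}$ \emph{lacunary} if for some $c_0>0$
\begin{equation*}
|z_n|\geqslant c_0n, \qquad |z_n-z_m|\geqslant c_0(|z_n|+|z_m|), \quad n\neq m.
\end{equation*}
This property is preserved by invertible linear maps. It holds if $|z_{n+1}|\geqslant2|z_n|>0$ for all $n$.

\begin{prop}\label{prop:sums}
Let $(z_n)$ be lacunary and let $\fy$ be a Gaussian. Let $a$ be a function of sub-Gaussian growth that vanishes outside $\{z_n\}$. Then
\begin{equation*}
u=\sum_{n\geqslant1}a(z_n)\Pi(z_n)\fy
\end{equation*}
converges weak$^*$ in $\Sh'$, and $WF^\omega(u)=\cC(a)$. If $a$ is moderate, then $u\in\cG_\omega'$. If $T$ is positive and $g$ is the form in \eqref{packet}, then
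\begin{equation}\label{sumpropagation}
WF^\omega(\cK_Tu)=T\,\cC(e^{-g}a).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{windowtest} we have $\sum_n|a(z_n)|\,|V_\fy f(z_n)|\lesssim\|f\|_c$ for every $c>0$, which proves the convergence. Also by \eqref{windowtest}, $|V_\fy\fy(z)|\lesssim e^{-2c|z|^2}$ for some $c>0$. Let $1_n$ be the indicator function of the unit ball centered at $z_n$, and put $\widetilde a=\sum_n|a(z_n)|1_n$. Then
\begin{equation*}
|V_\fy u(z)|\lesssim\sum_n|a(z_n)|e^{-2c|z-z_n|^2}\lesssim\big(\widetilde a*e^{-c|\cdot|^2}\big)(z).
\end{equation*}
Only finitely many of the balls meet another one. Therefore $\widetilde a$ has sub-Gaussian growth, it is moderate if $a$ is, and $\cC(\widetilde a)\subseteq\cC(a)$. Lemma \ref{lem:conv} gives $WF^\omega(u)\subseteq\cC(a)$ and the claim about $\cG_\omega'$.

For the opposite inclusion, lacunarity gives $c'>0$ such that
\begin{equation*}
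\big|V_\fy u(z_n)-a(z_n)\|\fy\|_{L^2}^2\big|\lesssim\sum_{m\neq n}|a(z_m)|e^{-c'(|z_n|^2+|z_m|^2)}\lesssim e^{-c'|z_n|^2}.
\end{equation*}
Hence $a$ decays on every cone on which $V_\fy u$ decays.

By \eqref{packet} and weak$^*$ continuity, $\cK_Tu=\sum_nc(z_n)a(z_n)\Pi(Lz_n)\psi$. This is a sum of the same kind, so $WF^\omega(\cK_Tu)=L\,\cC(e^{-g}a)$. As in the proof of Theorem \ref{thm:linear}(b) we have $\cC(e^{-g}a)\subseteq S(T)$, where $L=T$.
\end{proof}

\section{Propagation of the wave front set for Schr\"odinger equations}\label{sec:prop}

In this section $q$ is a quadratic form on $T^*\rr d$ with $\re q\geqslant0$, $F$ and $S$ are given by \eqref{singspace}, and $U_t=e^{-tq^w(x,D)}$.

\subsection{Exact propagation}

Our main result contains \eqref{newidentity} as the case of the projective weight $1+r^{1/s}$.

\begin{thm}\label{thm:main}
Let $\omega$ be a weight of either type and let $u\in\cG_\omega'$. Then
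\begin{equation*}
WF^\omega(e^{-tq^w(x,D)}u)=e^{2t\im F}\,WF_S^\omega(u), \quad t>0.
\end{equation*}
\end{thm}

\begin{proof}
Apply Theorem \ref{thm:linear}(a) to $T=e^{-2itF}$. By Lemma \ref{lem:singular} we have $S(T)=S$, and $T=e^{2t\im F}$ on $S\supseteq WF_S^\omega(u)$.
\end{proof}

The same argument with $T=T_t$ gives the time-dependent version. For the Gabor wave front set it sharpens the inclusion in \cite[Theorem~1.6]{PS} to an identity.

\begin{thm}\label{thm:time}
Let $q_t$, $T_t$ and $\chi_t$ be as in Section \ref{sec:solution}, and let $S_t$ be given by \eqref{St}. For $u_0\in\cG_\omega'$, the solution $u(t)=\cK_{T_t}u_0$ of $\partial_tu+q_t^w(x,D)u=0$ satisfies
\begin{equation*}
WF^\omega(u(t))=\chi_t\,WF_{S_t}^\omega(u_0), \quad t\geqslant0.
\end{equation*}
\end{thm}

For autonomous equations nothing is regularized after the initial instant, and we get a necessary and sufficient condition for smoothing.

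\begin{cor}\label{cor:smoothing}
If $u\in\cG_\omega'$, then
\begin{equation*}
WF^\omega(U_tu)=e^{2(t-\tau)\im F}\,WF^\omega(U_\tau u), \quad t,\tau>0.
\end{equation*}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] $U_tu\in\cG_\omega$ for some $t>0$.
\item[(ii)] $U_tu\in\cG_\omega$ for all $t>0$.
\item[(iii)] $V_{\fy_0}u$ decays on $\{z:\ \dd_S(z)^2\leqslant\delta\omega(z)\}$ for some $\delta>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{thm:main} gives the identity, and it shows that (i) and (ii) both mean $WF_S^\omega(u)=\emptyset$. This follows from (iii) by Proposition \ref{prop:char}. Conversely, if $WF_S^\omega(u)=\emptyset$, then $e^{-\dd_S^2}V_{\fy_0}u$ decays on $\rr{2d}$ by compactness of the unit sphere. This gives (iii).
\end{proof}

\begin{example}
The Kolmogorov equation $\partial_tu+x_2\partial_{x_1}u-\partial_{x_2}^2u=0$ on $\rr2$ has $q=\xi_2^2+ix_2\xi_1$ and $S=\rr2\times\{0\}$. Here $S+\J S=\rr4$ and $V_{\fy_0}u(x,0)=u*\fy_0(x)$. By Theorem \ref{thm:main} and Proposition \ref{prop:char}(iv), for $u\in\cG_\omega'$ and $t>0$ the set $WF^\omega(U_tu)$ consists of the points $(x_1+tx_2,x_2,0,0)$ such that $u*\fy_0$ decays in no conic neighborhood of $x\in\rr2\setminus0$.
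\end{example}

\subsection{Solutions with prescribed singularities}

Assume that $\re q\neq0$, and fix a unit vector $v\perp S$. Let $g_t$ and $L_t$ be given by Proposition \ref{prop:packet} for $T=e^{-2itF}$ and $\fy=\fy_0$. Then $g_0=0$ and $L_0=I$. For $t>0$ the zero set of $g_t$ is $S$, and $L_tS=S$.

We claim that there are constants $c(\tau,t)>0$ such that
\begin{equation}\label{monotone}
g_t-g_\tau\geqslant c(\tau,t)\,\dd_S^2, \quad 0\leqslant\tau<t.
\end{equation}
Indeed, let $\widetilde g$ be the form given by Proposition \ref{prop:packet} for the operator $U_{t-\tau}$ and the Gaussian $U_\tau\fy_0$. Taking $L^2$ norms in $U_t\Pi(z)\fy_0=U_{t-\tau}U_\tau\Pi(z)\fy_0$ gives $g_t=g_\tau+\widetilde g\circ L_\tau$. The non-negative form $\widetilde g\circ L_\tau$ has zero set $L_\tau^{-1}S=S$, which proves \eqref{monotone}.

Both constructions below use points of the following kind. Let $\theta_n$ be unit vectors, and choose $v_n=\pm v$ so that $\la\theta_n,v_n\ra\geqslant0$. Put
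\begin{equation}\label{points}
z_n=r_n\theta_n+\rho_nv_n, \qquad r_1\geqslant1, \quad r_{n+1}\geqslant6r_n, \quad 0\leqslant\rho_n\leqslant\frac{r_n}{2n}.
\end{equation}
Then $r_n/2\leqslant|z_n|\leqslant3r_n/2$, so $(z_n)$ is lacunary and $\omega(z_n)\asymp\omega(r_n)$. Furthermore
\begin{equation}\label{pointproperties}
z_n/|z_n|-\theta_n\to0, \qquad \dd_S(z_n)\geqslant\la z_n,v_n\ra\geqslant\rho_n.
\end{equation}
Let $u=\sum_na(z_n)\Pi(z_n)\fy_0$ as in Proposition \ref{prop:sums}. By that proposition and Lemma \ref{lem:singular},
\begin{equation}\label{sumflow}
WF^\omega(U_tu)=e^{2t\im F}\,\cC(e^{-g_t}a), \quad t\geqslant0.
\end{equation}

\begin{thm}\label{thm:prescribed}
Suppose $\re q\neq0$ and $\liminf_{r\to\infty}\omega(r)/r^2=0$. Let $W$ and $W'$ be closed cones with $W'\subseteq W\cap S$. Then there exists $u\in L^2(\rr d)$ such that
\begin{equation*}
WF^\omega(u)=W, \qquad WF^\omega(U_tu)=e^{2t\im F}\,W', \quad t>0.
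\end{equation*}
The same function $u$ can be used for the Gabor wave front set and for both types of $s$-Gelfand--Shilov wave front sets, for all $s>1/2$.
\end{thm}

\begin{proof}
If $W=\emptyset$ we take $u=0$. Otherwise let $\Theta$ and $\Theta'$ be countable dense subsets of the sets of unit vectors in $W$ and $W'$, respectively. Let $(\theta_n,\iota_n)$ be a sequence in $(\Theta\times\{1\})\cup(\Theta'\times\{0\})$ that takes each value infinitely often.

Put $\rho_n=\iota_nr_n/(2n)$ in \eqref{points}. By the assumption on $\omega$ we can choose the numbers $r_n$ so that
\begin{equation}\label{radii}
\frac{\omega(r_n)}{n}\to\infty, \qquad \frac{r_n^2}{n^2\omega(r_n)}\to\infty.
\end{equation}
The choice $r_n=e^{n^2}$ works for all standard weights except $1+r^2$. Let $a(z_n)=2^{-n}$. Then $u=\sum_na(z_n)\Pi(z_n)\fy_0$ converges in $L^2(\rr d)$.

By the first limit in \eqref{radii}, $a$ does not decay on any infinite subset of $\{z_n\}$. Hence $\cC(a)=W$ by \eqref{pointproperties}. Now let $t>0$. If $\iota_n=1$, then $g_t(z_n)\geqslant c(0,t)r_n^2/(4n^2)$. By the second limit in \eqref{radii}, $e^{-g_t}a$ decays on the set of these points. If $\iota_n=0$, then $z_n\in S$ and $g_t(z_n)=0$. Thus $\cC(e^{-g_t}a)=W'$, and \eqref{sumflow} completes the proof.
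\end{proof}

This answers the question in \cite[Remark~1.2]{White}, for both types of wave front set.

\begin{cor}\label{cor:white}
The equality
\begin{equation*}
WF^\omega(U_tu)=e^{2t\im F}\big(WF^\omega(u)\cap S\big)
\end{equation*}
holds for all $u\in\cG_\omega'$ and $t>0$ if $S=\{0\}$, if $\re q=0$, or if $\omega(r)\asymp1+r^2$. In every other case it fails for all $t>0$ for some $u\in L^2(\rr d)$. One can then arrange that $WF^\omega(u)=T^*\rr d\setminus0$ and $U_tu\in\cG_\omega$ for all $t>0$.
\end{cor}

\begin{proof}
In the three listed cases we have $WF_S^\omega(u)=WF^\omega(u)\cap S$, by Definition \ref{def:wf} and Proposition \ref{prop:invariance}. The equality then follows from Theorem \ref{thm:main}. In every other case $S\neq\{0\}$ and the hypotheses of Theorem \ref{thm:prescribed} hold. Take $W=T^*\rr d\setminus0$ and $W'=\emptyset$.
\end{proof}

\begin{example}
The parabolic scale can be seen on a single ray. Let $\theta\in S$ be a unit vector, let $0<\beta<1$ and $r_n=8^n$, and put
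\begin{equation*}
u=\sum_{n\geqslant1}2^{-n}\,\Pi(r_n\theta+r_n^\beta v)\fy_0\in L^2(\rr d).
\end{equation*}
By Proposition \ref{prop:sums}, $WF^s(u)$ is the ray through $\theta$. For $t>0$ we have $g_t(r_n\theta+r_n^\beta v)=g_t(v)r_n^{2\beta}$ with $g_t(v)>0$. By \eqref{sumpropagation}, the singularity survives if and only if $\beta\leqslant1/(2s)$ in the projective case, and if and only if $\beta<1/(2s)$ in the inductive case.
\end{example}

\subsection{Rougher initial data}

Finally we drop the assumption $u\in\cG_\omega'$. The inclusion \eqref{oldinclusion} persists, and together with the semigroup law it is the only constraint on the singularities of a solution.

\begin{thm}\label{thm:rough}
If $u\in\Sh'$, then the closed cones $W_t=e^{-2t\im F}\,WF^\omega(U_tu)$ satisfy
\begin{equation}\label{decreasing}
W_t\subseteq W_\tau\cap S, \quad 0\leqslant\tau<t.
\end{equation}
Conversely, suppose $\re q\neq0$, and let $\widetilde\omega$ be a weight of either type with $\widetilde\omega(r)/\omega(r)\to\infty$ as $r\to\infty$. Then every family $(W_t)_{t\geqslant0}$ of closed cones that satisfies \eqref{decreasing} arises in this way from some $u\in\cG_{\widetilde\omega}'$.
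\end{thm}

\begin{proof}
The inclusion \eqref{decreasing} follows from $U_tu=U_{t-\tau}U_\tau u$, Theorem \ref{thm:linear}(b), Lemma \ref{lem:singular} and the invariance of $S$.

For the converse we may assume $W_0\neq\emptyset$. Let $(O_k)_{k\geqslant1}$ be a base for the topology of the unit sphere, and put
\begin{equation*}
I_k=\{t\geqslant0:\ W_t\cap O_k\neq\emptyset\}, \qquad t_k=\sup(I_k\cup\{0\})\in[0,\infty].
\end{equation*}
By \eqref{decreasing}, $I_k$ is empty or an interval containing $0$. For each $k$, and each $\tau\in I_k$ that is rational or equal to $t_k$, pick $\theta\in W_\tau\cap O_k$. Arrange these countably many pairs $(\theta,\tau)$ in a sequence $(\theta_n,\tau_n)$ where each pair occurs infinitely often.

Choose $m_n\geqslant n$ such that
\begin{equation}\label{mn}
m_n\,c(\tau_n,t_k)\geqslant n \quad \text{whenever} \quad k\leqslant n \quad \text{and} \quad \tau_n<t_k<\infty.
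\end{equation}
Put $\rho_n=(m_n\omega(r_n))^{1/2}$. Since $\omega=o(\widetilde\omega)$ and $\widetilde\omega(r)\lesssim1+r^2$, we can choose the numbers $r_n$ successively so large that the conditions in \eqref{points} hold and
\begin{equation*}
\rho_n^2\,g_{\tau_n}(v)\leqslant\widetilde\omega(r_n)/n.
\end{equation*}
Let $a(z_n)=\exp g_{\tau_n}(z_n)$. If $\tau_n>0$, then $\theta_n\in S$, so $g_{\tau_n}(z_n)=\rho_n^2g_{\tau_n}(v)$. This is also true if $\tau_n=0$, since $g_0=0$. Hence $a$ is moderate with respect to $\widetilde\omega$, and $u=\sum_na(z_n)\Pi(z_n)\fy_0\in\cG_{\widetilde\omega}'$ by Proposition \ref{prop:sums}.

Fix $t\geqslant0$ and put $b=e^{-g_t}a$. By \eqref{sumflow} it remains to show that $\cC(b)=W_t$, where decay refers to $\omega$.

Let $\theta\in W_t$ be a unit vector and let $\Gamma\ni\theta$ be an open cone. Choose $k$ with $\theta\in O_k\subseteq\Gamma$. Then $t\in I_k$, so one of the chosen pairs $(\theta',\tau')$ has $\theta'\in O_k$ and $\tau'\geqslant t$. For all large $n$ with $(\theta_n,\tau_n)=(\theta',\tau')$ we have $z_n\in\Gamma$, and $b(z_n)\geqslant1$ by \eqref{monotone}. Hence $b$ does not decay on $\Gamma$, and $\theta\in\cC(b)$.

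Let next $\theta\notin W_t$ be a unit vector. Choose $k$ with $\theta\in O_k$ and $O_k\cap W_t=\emptyset$. By \eqref{pointproperties} there is an open cone $\Gamma\ni\theta$ such that $\theta_n\in O_k$ for all large $n$ with $z_n\in\Gamma$. For such $n$ we have $\tau_n\in I_k$, while $t\notin I_k$. Thus $\tau_n<t$ and $\tau_n\leqslant t_k\leqslant t$. If $t_k<t$, then \eqref{monotone} and \eqref{pointproperties} give
\begin{equation*}
-\log b(z_n)\geqslant g_t(z_n)-g_{t_k}(z_n)\geqslant c(t_k,t)\,n\,\omega(r_n).
\end{equation*}
If $t_k=t$ and $n\geqslant k$, we use \eqref{mn} as well and obtain
\begin{equation*}
-\log b(z_n)\geqslant c(\tau_n,t_k)\,m_n\,\omega(r_n)\geqslant n\,\omega(r_n).
\end{equation*}
In both cases $b$ decays on $\Gamma$, so $\theta\notin\cC(b)$.
\end{proof}

For $u\in\cG_\omega'$, Theorem \ref{thm:main} says that $W_t$ is constant for $t>0$. When $\{0\}\neq S\neq\rr{2d}$, Theorem \ref{thm:rough} shows that this fails in every space $\cG_{\widetilde\omega}'$ with $\widetilde\omega/\omega\to\infty$. For instance, take $\omega(r)=1+r^{1/s}$ with $s>1/2$, and $\widetilde\omega(r)=\omega(r)\log(e+r)$. We then obtain data that belong to $\Sigma_{s'}'(\rr d)$ for all $1/2<s'<s$, and whose $s$-Gelfand--Shilov singularities vanish at any prescribed positive time.

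\end{document}
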